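\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ep}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\bb}{\mathbf b}
\newcommand{\f}{\mathbf f}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\len}{\Lambda_{\f}}

\begin{document}

\title{The shortest abelian powers in paper-folding words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the shortest abelian $m$-power has length $\Theta(m^4)$ in the regular paper-folding word, length $\exp(\Theta(\log^2 m))$ in almost every paper-folding word, and length at most $\exp(O(\log^2 m\,\log\log m))$ in all of them.
\end{abstract}

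\maketitle

\section{Introduction}
An infinite binary word can avoid abelian fourth powers (\cite{dekking}). On the other hand, van der Waerden's theorem forces abelian powers of every exponent in each word of bounded abelian complexity (\cite{rsz}). See \cite{survey} for a survey of the area. Paper-folding words have unbounded abelian complexity (\cite{madill,fps}). Nevertheless, Holub \cite{holub}, answering a question of Silva and Currie, proved that each of them contains an abelian $m$-power for every $m$. In \cite{fps}, his method is adapted to abelian antipowers.

The next question is how long such a power has to be. For Sturmian words, the relation between the exponent and the period is described in \cite{sturm}. For paper-folding words, the only upper bounds we know of come from the construction in \cite{holub}. It yields the length $\exp(\Theta(m\log m))$ for the regular word, and in general the result depends on the recurrence of a factor in the sequence of instructions.

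In this paper, we show that the shortest abelian $m$-power in the regular word has length of order exactly $m^4$. For every ultimately periodic sequence of instructions the order is $m^2$ or $m^4$, and we determine which. A typical paper-folding word behaves differently: the logarithm of the length is of order exactly $\log^2m$. Finally, for all paper-folding words the length lies between $cm^2$ and $\exp(C\log^2m\,\log\log m)$, with absolute constants $c,C>0$. Thus the general lower bound is optimal, and the general upper bound is optimal up to the factor $\log\log m$ in the exponent. The precise statement is Theorem \ref{main}.

\section{Preliminaries}
We use the notation of \cite{jeff,holub}. A \emph{sequence of instructions} $\bb=b_0b_1b_2\cdots$ over $\{1,-1\}$ defines the paper-folding word $\f=f_1f_2f_3\cdots$ by $f_i=(-1)^jb_k$, where $i=2^k(2j+1)$. The \emph{regular} word has $b_k=1$ for all $k$. We call $\bb$ \emph{ultimately antiperiodic} if there is $p\geq 1$ such that $b_{k+p}=-b_k$ for all large $k$. The terms \emph{random} and \emph{almost every} refer to independent uniformly distributed instructions.

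An \emph{abelian $m$-power} of period $d\geq1$ is a concatenation of $m$ words of length $d$ that are anagrams of each other. We denote by $\len(m)$ the least length of a factor of $\f$ that is an abelian $m$-power. This is a nondecreasing function of $m$.

Let $\chi$ be the nonprincipal character modulo $4$, extended by zero to nonintegers. Then $f_i=\sum_k b_k\chi(i/2^k)$, and therefore
\[
S(n):=f_1+\dots+f_n=\sum_{k\geq 0}b_kg_k(n),\quad\text{where}\quad g_k(n):=\sum_{i=1}^n\chi(i/2^k).
\]
The value $g_k(n)$ is $1$ if $\floor{n/2^k}\equiv 1,2 \pmod 4$, and $0$ otherwise. In other words, $g_k(n)=1$ if and only if the binary digits of $n$ at positions $k$ and $k+1$ differ.

We write $e(x)=e^{2\pi ix}$. The notation $X\ll Y$ means $X=O(Y)$. Implied constants are absolute unless stated otherwise.

\section{The problem}
The factor $f_{s+1}\cdots f_{s+md}$ is an abelian $m$-power if and only if
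\[
S(s),\ S(s+d),\ \dots,\ S(s+md)
\]
is an arithmetic progression. We want to minimize $md$.

Let $h(x)=\operatorname{sgn}\cos 2\pi x$ be the square wave. Its Fourier coefficients are
\[
\hat h(0)=0,\qquad \hat h(r)=\frac{2\chi(r)}{\pi r}\quad (r\neq0),
\]
and its Fourier series converges to it everywhere. We have
\begin{align}\label{wave}
1-2g_k(s+jd)=h(\beta_k+j\alpha_k),\quad\text{where}\quad \alpha_k=\frac d{2^{k+2}},\quad \beta_k=\frac{s+1/2}{2^{k+2}}.
\end{align}
The question is therefore how many of these waves, taken with the signs $b_k$, are needed before they can cancel for $j=0,1,\dots,m$. Sections \ref{secCancel} and \ref{secSums} produce such a cancellation. Sections \ref{secRes}--\ref{secDep} show that it cannot happen much earlier.

\section{Cancellation}\label{secCancel}
Fix $q\geq 1$. The vector $B_r=(b_r,b_{r+1},\dots,b_{r+q-1})$ is called the \emph{window} at position $r$. A set of positions is \emph{separated} if any two of its elements differ by more than $q$. The first lemma is a variant of the Additivity Lemma of \cite{holub}. The proof by concatenation of binary expansions is the one used for the sum of digits in \cite{stoll}.

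\begin{lemma}\label{add}
Let $T$ be a finite nonempty separated set. For $r\in T$, let $x_r(j)=s_r+jd_r$, where $s_r\geq0$ is an integer, $d_r\geq 2$ is even, and $x_r(m)<2^q$. If
\begin{align}\label{blocks}
\sum_{r\in T}\sum_{k=0}^{q-1}b_{r+k}\,g_k(x_r(j))
\end{align}
is independent of $j\in\{0,1,\dots,m\}$, then the prefix of $\f$ of length $2^{q+\max T}$ contains an abelian $m$-power.
\end{lemma}
\begin{proof}
Define $s$ and $d$ by $s+jd=\sum_{r\in T}2^rx_r(j)$. The digits of $x_r(j)$ occupy the positions $r,\dots,r+q-1$ of this number, and there are zeros at the positions $r+q$ and (if $r>0$) $r-1$. Hence $S(s+jd)$ is the sum of \eqref{blocks} and of the terms $b_{r-1}\cdot(s_r \bmod 2)$ with $0<r\in T$. It does not depend on $j$, and $s+md<2^{q+\max T}$.
\end{proof}

In \cite{holub}, a constant sum is obtained from $m$ progressions. The identity $\chi(3x)=-\chi(x)$ allows us to use only four.

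\begin{lemma}\label{four}
Let $q\geq 3$ be odd, $M=2^{q-1}$ and $u=(M-1)/3$. For each $k\geq0$, the number
\[
g_k(6j)+g_k(2j+1)+g_k(2j+2u)+g_k(2j+4u)
\]
is the same for all integers $j$ with $0\leq j\leq M/6$.
\end{lemma}
\begin{proof}
We have $g_0(2n)=n\bmod 2$ and $g_0(2n+1)=1-(n\bmod 2)$. Since $u$ is an odd integer, the sum equals $2$ for $k=0$.

Since $g_{k+1}(2n)=g_{k+1}(2n+1)=g_k(n)$, it remains to show that
\[
g_k(3j)+g_k(j)+g_k(j+u)+g_k(j+2u)
\]
is constant for each $k\geq0$. Its increment from $j-1$ to $j$, where $1\leq j\leq M/6$, is
\[
\sum_{i=0}^2\left(\chi\Bigl(\frac{3j-i}{2^k}\Bigr)+\chi\Bigl(\frac{j+iu}{2^k}\Bigr)\right)
=\sum_{i=0}^2\left(\chi\Bigl(\frac{3j-i}{2^k}\Bigr)-\chi\Bigl(\frac{3j-i+iM}{2^k}\Bigr)\right).
\]
The term with $i=0$ vanishes. For $i=1,2$ we have $0<3j-i<M/2$. Adding a multiple of $M$ to such a number changes neither its $2$-adic valuation nor its odd part modulo $4$. So these terms vanish too.
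\end{proof}

A \emph{$q$-quartet} consists of four disjoint finite sets $T_0,T_1,T_2,T_3$ whose union is nonempty and separated, and such that the vector $\sum_{r\in T_a}B_r$ does not depend on $a$. Its \emph{height} is $q+\max(T_0\cup\dots\cup T_3)$.

\begin{lemma}\label{quartet}
Let $q$ be odd and $12m\leq 2^q$. If $\bb$ has a $q$-quartet of height $L$, then the prefix of $\f$ of length $2^L$ contains an abelian $m$-power.
\end{lemma}
\begin{proof}
Let $x_r(j)$ be $6j$, $2j+1$, $2j+2u$ or $2j+4u$ according to whether $r$ lies in $T_0$, $T_1$, $T_2$ or $T_3$. All these numbers are less than $2^q$ for $j\leq m\leq M/6$. The sum \eqref{blocks} is a linear combination of the expressions in Lemma \ref{four}, the coefficients being the coordinates of the common sum of windows. Hence Lemma \ref{add} applies.
\end{proof}

\section{Equal sums}\label{secSums}
We now look for quartets of small height. The next proof uses the rank bound for the Sperner capacity of a directed cycle, which goes back to \cite{sperner,blokhuis}.

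\begin{lemma}\label{always}
For $q\geq2$, every $\bb$ has a $q$-quartet of height $O(q^2\log q)$.
\end{lemma}
\begin{proof}
Choose $N\ll q\log q$ with $(4/3)^N>(2N+1)^{3q}$, and let $T=\{i(q+1): 0\leq i<N\}$. For $x\in\ZZ_4^T$ and $a\in\ZZ_4$, let $\Sigma_a(x)$ be the sum of the windows $B_r$ with $x_r=a$. Three of these four sums determine the last one. Hence there is a set $X\subseteq\ZZ_4^T$ with $|X|>3^N$ on which all $\Sigma_a$ are constant.

Let $P$ be the matrix of the permutation $a\mapsto a+1$ of $\ZZ_4$. The tensor power $(I-P)^{\otimes N}$ has rank $3^N$ and ones on the diagonal. Its principal submatrix indexed by $X$ is thus not diagonal. This means that there are distinct $x,y\in X$ with $y_r-x_r\in\{0,1\}$ for all $r$. Put $T_a=\{r: x_r=a,\ y_r=a+1\}$. These sets are disjoint, not all empty, and
\[
0=\Sigma_a(y)-\Sigma_a(x)=\sum_{r\in T_{a-1}}B_r-\sum_{r\in T_a}B_r.\qedhere
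\]
\end{proof}

For random instructions, we save the factor $\log q$ by letting the windows slide. We use the second moment method, which is applied to the balancing of independent random vectors in \cite{potukuchi,anw}. In our case the candidate vectors overlap.

\begin{lemma}\label{random}
With probability $1-O(q^{-1/6})$, a random $\bb$ has a $q$-quartet of height $O(q^2)$.
\end{lemma}
\begin{proof}
Let $n=Kq$, where $K$ is a sufficiently large even constant, and let $q$ be large. Cut a prefix of $\bb$ into $4n$ \emph{slots} of length $n+q$, indexed by $(i,a)\in\{1,\dots,n\}\times\ZZ_4$. A \emph{choice} $\omega$ consists of an offset $t\in\{0,\dots,n-1\}$ for each slot, and of an element $c_i\in\ZZ_4$ for each $i$. It selects the window with the given offset in the slot $(i,a)$, and puts it into the \emph{class} $a+c_i$. The choice is \emph{good} if the four classes have the same sum. A good choice yields the required quartet.

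Let $\beta$ be the distribution of a sum of $n$ random signs. We shall repeatedly use the fact that a sum of $j$ random signs takes any given value with probability at most $j^{-1/2}$. Each choice is good with probability $\rho^q$, where
\[
\rho=\sum_x\beta(x)^4\geq\Bigl(\sum_x\beta(x)^2\Bigr)^3\geq\tfrac18n^{-3/2}.
\]
Put $\Gamma(\omega,\omega')=\rho^{-2q}\,\PP(\text{$\omega$ and $\omega'$ are good})$. By Chebyshev's inequality, it is enough to show that the average of $\Gamma$ over all pairs is at most $1+O(q^{-1/6})$.

Given a pair, the \emph{shift} of a slot is the difference $\delta=t-t'$ of its two offsets. The entry that has the coordinate $k$ in the first window has the coordinate $k+\delta$ in the second one, provided that both are in $\{0,\dots,q-1\}$. For a uniformly random pair, the shifts are independent, and each value $\delta$ has probability $p_\delta\leq1/n$. Let $n_\delta$ be the number of slots with shift $\delta$. Call the pair \emph{crowded} if $\sum_{|\delta|<q}n_\delta>n/64$.

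\medskip
\emph{Crowded pairs.} The proportion of pairs with some $n_\delta>n/16$ is at most $2n\cdot2^{4n}n^{-n/16}$. Since always $\Gamma\leq\rho^{-q}\leq(8n^{3/2})^q$, they contribute $O(2^{-q})$ to the average.

Suppose that all $n_\delta\leq n/16$. The difference $c_i'-c_i$ takes some value $\ep$ for at least $n/4$ indices $i$. Among the slots with these indices, let $\mathcal S_a$ consist of those that have the class $a$ in $\omega$, and so the class $a+\ep$ in $\omega'$. Fix all entries outside $\mathcal S_1\cup\mathcal S_2\cup\mathcal S_3$. If both choices are to be good, then for each $a=1,2,3$ the sums $(X_0,\dots,X_{q-1})$ and $(X'_0,\dots,X'_{q-1})$ of the windows selected in $\mathcal S_a$ by $\omega$ and by $\omega'$ have prescribed values.

Let $\delta^*$ be a median of the shifts in $\mathcal S_a$. At least $n/16$ of these shifts are larger than $\delta^*$, and at least $n/16$ are smaller. Order the $2q$ sums by giving $X_k$ the time $k$ and $X'_l$ the time $l-\delta^*$, breaking ties arbitrarily. The entries of $X_k$ from slots with $\delta>\delta^*$ occur in no earlier sum, and the same holds for the entries of $X'_l$ from slots with $\delta<\delta^*$. So the $2q$ prescribed values are attained with probability at most $(16/n)^q$, independently for $a=1,2,3$. It follows that $\Gamma\leq(64n^3)^q(16/n)^{3q}=2^{18q}$.

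The proportion of crowded pairs is at most $2^{4n}(2/K)^{n/64}\leq2^{-n}$. Altogether, they contribute $O(2^{-q})$.

\medskip
\emph{A formula for $\Gamma$.} Let $\Theta=\{\theta\in(\RR/\pi\ZZ)^4:\sum_a\theta_a=0\}$ carry its Haar probability measure. For even integers $x_a$, the integral of $\exp(i\sum_a\theta_ax_a)$ over $\Theta$ is the indicator of $x_0=x_1=x_2=x_3$. Apply this to each coordinate of the class sums of $\omega$, and its conjugate to those of $\omega'$. Now take the expectation over $\bb$. An entry used once gives a factor $\cos\theta$ or $\cos\theta'$, and an entry used twice gives $\cos(\theta-\theta')=\cos\theta\cos\theta'(1+\tan\theta\tan\theta')$. Therefore
\[
\Gamma(\omega,\omega')=\EE\,\Pi,\qquad \Pi=\prod_{\text{slots}}\ \prod_{k}\bigl(1+y_{a,k}\,y'_{a',k+\delta}\bigr).
\]
Here $a$, $a'$ are the two classes of the slot, $\delta$ is its shift, and $0\leq k,k+\delta<q$. The $2q$ vectors $y_k=(y_{a,k})_a$ and $y'_l=(y'_{a,l})_a$ are independent copies of $(\tan\theta_a)_a$, where $\theta\in\Theta$ has the density $\rho^{-1}\prod_a\cos^n\theta_a$.

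The mean value of $\cos^n$ is $\beta(0)$. Thus the density of a single $\theta_a$ is at most $\rho^{-1}\beta(0)^2\cos^n\theta_a\leq8\beta(0)^{-1}\cos^n\theta_a$. For $2\leq2j\leq n/2$, this gives
\begin{align}\label{moments}
\EE\,y_{a,k}^{2j}\leq\frac{8\,(2j-1)!!}{(n-1)(n-3)\cdots(n-2j+1)}\leq(2j-1)!!\,(16/n)^j.
\end{align}
Also, $y_k$ and $-y_k$ have the same distribution. By H\"older's inequality, the expectation of any monomial of degree at most $n/2$ in the coordinates of $y_k$ is bounded in absolute value by the moment of the same degree of a centered Gaussian variable with variance $16/n$.

\medskip
\emph{A bound for $\Pi^2$.} Let the pair be uncrowded, and let $G_k$, $G'_l$ be independent Gaussian variables as above. The polynomial $\Pi^2$ has nonnegative coefficients and degree at most $n/32$ in each vector. The $q\times q$ matrix $D=(n_{l-k})$ has norm at most $n/64$. Comparing coefficients, we obtain
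\[
\EE\,\Pi^2\leq\EE\exp\Bigl(2\sum_{k,l}n_{l-k}G_kG'_l\Bigr)=\det\bigl(I-(32/n)^2D^{\mathsf T}D\bigr)^{-1/2}\leq\exp\Bigl(\eta\sum_\delta n_\delta^2\Bigr),
\]
where $\eta=1024q/n^2\leq1/(8n)$. To average the right side over all pairs, reveal the shifts one by one. With $n_\delta$ denoting the current counts, each step multiplies the expectation by at most
\[
e^\eta\Bigl(1+\frac1n\sum_\delta(e^{2\eta n_\delta}-1)\Bigr)\leq e^{17\eta}.
\]
There are $4n$ steps. Hence the uncrowded pairs contribute $O(1)$ to the average of $\EE\,\Pi^2$.

\medskip
\emph{Uncrowded pairs.} For fixed $y$, $y'$, the average of $\Pi$ over all pairs is $V^n$, where
\[
V=\frac14\sum_{\ep\in\ZZ_4}\prod_{a\in\ZZ_4}(1+U_{a,a+\ep}),\qquad
U_{a,a'}=\sum_\delta p_\delta\sum_{E\neq\emptyset}\ \prod_{k\in E}y_{a,k}\,y'_{a',k+\delta},
\]
and $E$, $E+\delta$ are subsets of $\{0,\dots,q-1\}$. The monomials in $U_{a,a'}$ are orthogonal. By \eqref{moments}, the part with $|E|=1$ has second moment $O(q^{-2})$, and the rest has second moment $O(q^{-3})$. The parts with $|E|=1$, summed over $a$ and $a'$, give $\sum_{k,l}p_{l-k}Y_kY'_l$, where $Y_k=\sum_ay_{a,k}$ and $Y'_l=\sum_ay'_{a,l}$. Since $\sum_a\theta_a=0$ modulo $\pi$, the addition formula for the tangent shows that $Y_k$ equals the third elementary symmetric function of the $y_{a,k}$. Thus $\EE\,Y_k^2\ll q^{-3}$, and we conclude that
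\[
\EE\,U_{a,a'}^2\ll q^{-2},\qquad \EE\Bigl(\sum_{a,a'}U_{a,a'}\Bigr)^2\ll q^{-3}.
\]
Consequently, outside an event of probability $O(q^{-1/3})$, all coordinates of $y$ and $y'$ lie in $[-1,1]$, all $|U_{a,a'}|\leq q^{-2/3}$, and $|\sum U_{a,a'}|\leq q^{-4/3}$. In that case $\Pi\geq0$ for every pair, so the uncrowded pairs contribute at most
\[
V^n=\bigl(1+O(q^{-4/3})\bigr)^n=1+O(q^{-1/3}).
\]
On the exceptional event they contribute $O(q^{-1/6})$, by the Cauchy--Schwarz inequality and the bound for $\Pi^2$. This completes the proof.
\end{proof}

\section{Resonances}\label{secRes}
We turn to lower bounds. A wave \eqref{wave} is visible at low frequencies only if $\alpha_k$ is very close to a fraction with a small odd denominator. Such indices $k$ form chains, which are far apart, and the chains have to cancel each other. The next lemma makes this precise.

Let $w(x)=6x(1-x)$ and $W(\eta)=\int_0^1w(x)e(\eta x)\,dx$. Then $W(0)=1$ and $|W|\leq1$. Both $W(\eta)$ and $W'(\eta)$ are $O(\eta^{-2})$. In particular, $W$ has bounded variation on $\RR$.

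\begin{lemma}\label{res}
Let $m$ exceed a suitable absolute constant and put $R=m^{1/8}$. Suppose that $\f$ contains an abelian $m$-power of period $d$, and that $L:=\lceil\log_2md\rceil\leq(\log_2m)^2$. Then there are integers $L>k_1>\dots>k_N$ with $N\geq1$, odd integers $v_i\in[1,R]$, and real numbers $\gamma_i$ and $\lambda_i\in[1,R]$, such that $v_1=1$, $\lambda_1<2$, and the following holds.
\begin{enumerate}
\item\label{sep} We have $2^{k_i+2}\geq m/\lambda_i$ for all $i$, and $2^{k_i-k_j}\geq m/(2\lambda_iv_j)$ for $i<j$.
\item\label{iden} Let $H\geq2$ and $4H^2\leq\nu\leq R/2$. Call a triple of integers $(i,t,r)$ a \emph{resonance} if $t\geq0$, $r\in[1,H]$ is odd, and $|r2^t\lambda_i-\nu|\leq H$. Then
\[
\sum_{(i,t,r)}\frac{\chi(v_i)}{v_i}\,b_{k_i-t}\,\hat h(r)\,e(r2^t\gamma_i)\,W(r2^t\lambda_i-\nu)\ll\frac NH+\frac{L\nu}R,
\]
where the sum is over all resonances.
\end{enumerate}
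\end{lemma}
\begin{proof}
Let the power be $f_{s+1}\cdots f_{s+md}$. At most one of its positions is divisible by $2^L$. Hence $\sum_{k\geq L}b_kg_k(n)$ changes at most once for $s\leq n\leq s+md$, and then by $\pm1$. It follows that $|S(s+md)-S(s)|\leq L+1<m$, so the progression $S(s+jd)$ is constant. By \eqref{wave}, the function
\[
F(j)=\sum_{k=0}^{L-1}b_kh(\beta_k+j\alpha_k),\qquad 0\leq j\leq m,
\]
is constant apart from at most one jump of size $2$.

\medskip
\emph{Chains.} Call an index $0\leq k<L$ \emph{slow} if there is a reduced fraction $a/v$ such that $v\leq R$ is odd and the number $\lambda=m(v\alpha_k-a)$ satisfies $|\lambda|\leq R$. The fraction is unique, because $2R/m<R^{-2}$. Write $v(k)=v$, $\lambda(k)=\lambda$ and $\gamma(k)=v\beta_k$. If $\lambda(k)\neq0$, then
\begin{align}\label{bottom}
|\lambda(k)|\geq m/2^{k+2}.
\end{align}
If $0<|\lambda(k)|\leq R/2$, then $k\geq1$ by \eqref{bottom}, and $k-1$ is slow with the same $v$ and with doubled $\lambda$ and $\gamma$. In this case we link $k$ to $k-1$. The links divide the slow indices with $\lambda(k)\neq0$ into $N$ \emph{chains} of consecutive integers, each descending until $|\lambda|>R/2$.

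Number the chains from the top, and let $k_i$ be the largest index in the $i$th chain with $|\lambda(k_i)|\geq1$. Put $v_i=v(k_i)$ and $(\gamma_i,\lambda_i)=\pm(\gamma(k_i),\lambda(k_i))$, with the sign that makes $\lambda_i$ positive. The sign is harmless since $h$ is even. The index $L-1$ is slow with $v=1$ and $1/4<\lambda\leq1/2$. Hence $N\geq1$, $v_1=1$ and $\lambda_1<2$.

The first inequality of \eqref{sep} is \eqref{bottom}. Let $i<j$ and $n=k_i-k_j$. Since $\alpha_{k_j}=2^n\alpha_{k_i}$, the corresponding fractions $a_i/v_i$ and $a_j/v_j$ satisfy
\[
2^na_iv_j-a_jv_i=\bigl(v_i\lambda(k_j)-2^nv_j\lambda(k_i)\bigr)/m.
\]
If $2^n\lambda_iv_j<m/2$, then this integer is zero. Therefore $v_i=v_j$ and $\lambda(k_j)=2^n\lambda(k_i)$, which puts $k_j$ into the $i$th chain, a contradiction. This proves \eqref{sep}.

\medskip
\emph{Passing to integrals.} We test $F$ against $\phi(x)=w(x)\bigl(e(-\nu x)-W(-\nu)\bigr)$. This function is bounded on $[0,1]$ and has variation $O(\nu)$. Its primitive $\int_0^x\phi$ is $O(1/\nu)$ and vanishes at $x=1$. So the integral of $\phi$ against any function of variation $O(1)$ is $O(1/\nu)$. In particular,
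\begin{align}\label{test}
\frac1m\sum_{j=1}^mF(j)\phi(j/m)\ll\frac1\nu+\frac{L\nu}m.
\end{align}

Let $a/v$ be any reduced fraction, and let $\lambda=m(v\alpha_k-a)$. For $j\equiv j_0\pmod v$ and $x=j/m$, we have $h(\beta_k+j\alpha_k)=h(\beta_k+j_0a/v+\lambda x/v)$. As a function of $x\in[0,1]$, this has variation $O(1+|\lambda|/v)$. We replace the sum over each residue class by an integral, and use the identity $\sum_{i=0}^{v-1}h(y+i/v)=\chi(v)h(vy)$, which can be read off the Fourier series. The result is
\begin{align}\label{riemann}
\frac1m\sum_{j=1}^mh(\beta_k+j\alpha_k)\phi\Bigl(\frac jm\Bigr)=\frac{\chi(v)}v\int_0^1h(v\beta_k+\lambda x)\phi(x)\,dx+O\Bigl(\nu\,\frac{v+|\lambda|}m\Bigr).
\end{align}

If $k$ is not slow, choose $a/v$ by Dirichlet's theorem so that $v\leq\sqrt m$ and $|\lambda|\leq\sqrt m$. Then $v$ is even, or $v>R$, or $|\lambda|>R$. In each case \eqref{riemann} is $O(\nu/R)$; in the last one we integrate by parts.

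If $k$ is slow, we use its own fraction. The integral vanishes when $\lambda(k)=0$. If the $i$th chain contains indices $k_i+t$ with $t\geq1$, then $\lambda_i<2$. The wave $h(2^{-t}(\gamma_i+\lambda_ix))$ jumps only where $4(\gamma_i+\lambda_ix)$ is an odd multiple of $2^t$. So these waves together have at most eight jumps, and they contribute $O(1/\nu)$. For the indices $k_i-t$ with $t\geq0$, the part $w(x)W(-\nu)$ of $\phi$ contributes $O(2^{-t}\nu^{-2})$. Thus \eqref{test} yields
\begin{align}\label{model}
\sum_{i=1}^N\frac{\chi(v_i)}{v_i}\sum_{\substack{t\geq0\\ 2^t\lambda_i\leq R}}b_{k_i-t}J_{i,t}\ll\frac N\nu+\frac{L\nu}R,
\end{align}
where
\[
J_{i,t}=\int_0^1h\bigl(2^t(\gamma_i+\lambda_ix)\bigr)w(x)e(-\nu x)\,dx=\sum_{r\in\ZZ}\hat h(r)e(r2^t\gamma_i)W(r2^t\lambda_i-\nu).
\]

\medskip
\emph{Nonresonant terms.} Every resonance satisfies $2^t\lambda_i\leq R$, so it occurs in \eqref{model}. It remains to show that, for a fixed $i$, all other terms contribute $O(1/H)$. Write $\lambda=2^t\lambda_i$.

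If $\lambda<\nu/(2H)$, there is no resonance, and integration by parts gives $J_{i,t}\ll\lambda/\nu$. If $\lambda>2\nu$, there is no resonance either, and the series gives $J_{i,t}\ll\lambda^{-2}$. Both bounds sum to $O(1/H)$.

There are $O(\log H)$ other values of $t$, and they have $\lambda\geq2H$. For each of them, the terms with $|r\lambda-\nu|>H$ sum to $O(H^{-2})$. A nonzero nonresonant term with $|r\lambda-\nu|\leq H$ has $r>H$, which forces $\lambda<2\nu/H$. There are $O(1)$ such terms, each of size $O(1/H)$. This proves \eqref{iden}.
\end{proof}

\section{Parity}\label{secPar}
Each chain with bounded $v_i$ and $\lambda_i$ costs a factor of order $m$ in the length of the power. We show that such chains cancel in groups of even size, and that a group of size two requires opposite instructions.

\begin{lemma}\label{parity}
\leavevmode
\begin{enumerate}
\item\label{par2} There is $c>0$ such that $\len(m)\geq cm^2$ for all $\f$ and all $m$.
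\item\label{par4} If $\liminf_{m\to\infty}\len(m)/m^4=0$, then $\bb$ has arbitrarily long factors whose negatives are also factors of $\bb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a sequence of abelian powers, in possibly different paper-folding words, whose exponents and periods satisfy $md/m^4\to0$. Then $m\to\infty$, and Lemma \ref{res} applies. By its part \eqref{sep}, the number $N$ is bounded. Passing to a subsequence, we may assume that $N$ is constant, that each $v_i$ is constant or tends to infinity, and that
\[
\lambda_i\to\lambda_i^*\in[1,\infty],\qquad \gamma_i\to\gamma_i^*\ \text{ modulo }1,\qquad b_{k_i-t}\to\ep_{i,t}\ \text{ for each }t\geq0.
\]
Let $I$ be the set of those $i$ for which $v_i$ is constant and $\lambda_i^*<\infty$. Then $1\in I$. Multiplying the inequalities of Lemma \ref{res}\eqref{sep} along $I$, we get
\begin{align}\label{size}
\liminf\,md/m^{|I|}>0.
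\end{align}
In particular, $|I|\leq3$.

Let $A$ consist of those $i\in I$ for which $\lambda_i^*/\lambda_1^*$ is rational. Choose $\lambda>0$ such that $2^{\tau_i}\lambda_i^*=u_i\lambda$ for all $i\in A$, with integers $\tau_i\geq0$ and odd integers $u_i\geq1$. Put
\[
G_n(y)=\sum_{i\in A}\frac{\chi(v_i)}{v_i}\,\ep_{i,n+\tau_i}\,h(2^{n+\tau_i}\gamma_i^*+u_iy).
\]
We claim that every Fourier coefficient $\hat G_n(p)$ tends to zero as $n\to\infty$. It is enough to consider odd $p\geq1$. Fix $H>p+1$ and a large $n$, and apply Lemma \ref{res}\eqref{iden} with $\nu=p2^n\lambda$. As $m\to\infty$, the number of resonances stays bounded, and the contribution of those with $i\notin I$ tends to zero. A resonance with $i\in I$ that occurs infinitely often satisfies
\[
|r2^{t-n}\lambda_i^*-p\lambda|\leq H2^{-n}.
\]
Only finitely many of the numbers $r2^j\lambda_i^*$ with $1\leq r\leq H$ and $j\in\ZZ$ lie in $[p\lambda/2,2p\lambda]$. So the left side is zero if $n$ is large enough in terms of $p$ and $H$. This means that $i\in A$, $t=n+\tau_i$ and $ru_i=p$. Conversely, all such triples are resonances for large $m$, and their factor $W$ tends to $1$. The sum in Lemma \ref{res}\eqref{iden} therefore tends to $\hat G_n(p)$. Hence $\hat G_n(p)\ll N/H$ for all large $n$. As $H$ is arbitrary, the claim follows.

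Let $(\ep_i,\delta_i)_{i\in A}$ be any limit point, as $n\to\infty$, of $(\ep_{i,n+\tau_i},\,2^{n+\tau_i}\gamma_i^*\bmod1)_{i\in A}$. By the claim,
\begin{align}\label{limit}
\sum_{i\in A}\frac{\chi(v_i)}{v_i}\,\ep_i\,h(\delta_i+u_iy)=0\quad\text{for almost all }y.
\end{align}
The $i$th summand has exactly $u_i$ jumps in $[0,1/2)$, each of size $\pm2/v_i$. The jumps at any point sum to zero. Since all $v_i$ are odd, the number of jumps at that point is even. Thus $\sum_{i\in A}u_i$ is even, and so is $|A|$. We conclude that $|A|=2$. By \eqref{size}, our sequence cannot satisfy $md/m^2\to0$, which proves \eqref{par2}.

Let $A=\{1,i\}$. The two summands in \eqref{limit} have opposite jumps, whence $u_i=u_1$ and $v_i=v_1=1$. The Fourier coefficient at $u_1$ gives
\begin{align}\label{pair}
\ep_1e(\delta_1)=-\ep_ie(\delta_i).
\end{align}
This holds for every limit point. Therefore $D_n=2^{n+\tau_1}\gamma_1^*-2^{n+\tau_i}\gamma_i^*$ satisfies $2D_n\to0$ modulo $1$. But $2D_n=D_{n+1}$, so $\delta_1=\delta_i$ at every limit point. Now \eqref{pair} shows that $\ep_{1,n+\tau_1}=-\ep_{i,n+\tau_i}$ for all large $n$. If all the powers are taken from the same word, then any finite part of a sequence $(\ep_{i,t})_t$, read backwards, is a factor of $\bb$. This proves \eqref{par4}.
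\end{proof}

\section{Dependent windows}\label{secDep}
For random instructions we have to deal with an unbounded number of chains. We show that a short abelian power forces an approximate linear dependence among a few disjoint factors of $\bb$, and that such a dependence is improbable.

An \emph{$\ell$-relation} in $\bb$ is a family of at most $\ell/100$ triples $(\rho_i,n_i,z_i)$ with the following properties. The integers $\rho_i\in[\ell,\ell^2]$ differ pairwise by at least $\ell$, the $n_i$ are integers in $[-1,\ell]$, and the $z_i\in[-1,1]$ are multiples of $\ell^{-5}$. Moreover, $n_1=-1$, $z_1=1$, and
\begin{align}\label{relation}
\Bigl|\sum_{i:\,n_i<n}z_i\,b_{\rho_i-n}\Bigr|\leq\ell^{-4}
\end{align}
for each $n\in\{0,\dots,\ell-1\}$ that is different from all $n_i$.

To get rid of the phases in Lemma \ref{res}, we shall average over prime harmonics. Let $E(Y,\theta)=\sum_{p\leq Y}e(p\theta)\log p$, where $p$ runs over primes, and let $\mu$ and $\varphi$ be the functions of M\"obius and Euler. We need the classical estimates of Vinogradov and Siegel--Walfisz, see \cite[Chapters 25 and 26]{davenport}.

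\begin{fact}\label{primes}
Let $Y\geq2$ and $\theta=a/v+\delta$, with $a/v$ reduced. If $|\delta|\leq v^{-2}$, then
\[
E(Y,\theta)\ll\bigl(Yv^{-1/2}+Y^{4/5}+(Yv)^{1/2}\bigr)\log^4Y.
\]
If $v\leq\log^BY$, then, with $c>0$ and the implied constant depending only on $B$,
\[
E(Y,\theta)=\frac{\mu(v)}{\varphi(v)}\int_0^Ye(\delta y)\,dy+O\bigl((1+|\delta|Y)\,Ye^{-c\sqrt{\log Y}}\bigr).
\]
\end{fact}

\begin{lemma}\label{kappa}
Let $\ell$ be large and $\theta,\eta\in\RR$. For $0\leq n<\ell$, put $P_n=2^{2\ell-n}$ and
\[
\kappa_n(\theta,\eta)=\frac1{P_n}\sum_{p\leq P_n}e(p2^n\theta)\,W(p2^n\eta)\log p.
\]
There are an integer $j\geq0$ and a complex number $\kappa$ with $|\kappa|\leq1$ such that $\kappa_n=O(\ell^{-11})$ for $n<j-1$, and $\kappa_n=\kappa+O(\ell^{-11})$ for $n\geq j$. If $\theta=\eta=0$, we can take $j=0$ and $\kappa=1$.
\end{lemma}
\begin{proof}
Let $Q=\ell^{30}$. Call $n$ \emph{major} if $2^n\theta=a_n/v_n+\delta_n$ with $a_n/v_n$ reduced, $v_n\leq Q$ and $|\delta_n|\leq Q/P_n$.

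If $n$ is not major, Dirichlet's theorem gives a reduced fraction $a/v$ with $Q<v\leq P_n/Q$ and $|2^n\theta-a/v|\leq v^{-2}$. By Fact \ref{primes}, we have $E(Y,2^n\theta)\ll P_n\ell^{-11}$ for all $Y\leq P_n$. Since $W$ has bounded variation, partial summation yields $\kappa_n\ll\ell^{-11}$.

If $n$ is major, the asymptotic formula of Fact \ref{primes} holds with the error $O(P_n\ell^{-11})$ for all $Y\leq P_n$. (This is trivial for $Y\leq\sqrt{P_n}$, and otherwise we take $B=31$.) Partial summation now yields
\begin{align}\label{major}
\kappa_n=\frac{\mu(v_n)}{\varphi(v_n)}\int_0^1e(P_n\delta_ny)\,W(2^{2\ell}\eta y)\,dy+O(\ell^{-11}).
\end{align}

If no $n$ is major, take $j=0$ and $\kappa=0$. Otherwise, each major $n$ gives a fraction $2^{-n}a_n/v_n$ within $Q2^{-2\ell}$ of $\theta$. Two distinct fractions of this form differ by at least $2^{-\ell}Q^{-2}$. So all of them are equal to a single number $\xi$. Write its reduced denominator as $2^jv$, where $v\leq Q$ is odd. Every $n\geq j$ is major, with $v_n=v$ and $P_n\delta_n=2^{2\ell}(\theta-\xi)$. Hence the main term of \eqref{major} has the same value $\kappa$ for all these $n$. If $n<j-1$ is major, then $4$ divides $v_n$, and the main term vanishes.
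\end{proof}

\begin{lemma}\label{dependent}
Let $\ell$ be large and $m=2^{120\ell}$. If $\len(m)\leq2^{\ell^2/2-1}$, then $\bb$ has an $\ell$-relation.
\end{lemma}
\begin{proof}
Apply Lemma \ref{res}, with $R=2^{15\ell}$ and $L\leq\ell^2/2$. Its part \eqref{sep} gives
\begin{align}\label{gaps}
k_i-k_{i+1}\geq90\ell-1,\qquad k_N\geq105\ell-2,
\end{align}
and so $N\leq\ell/100$. Put $H=2^{3\ell}$ and $\nu_0=2^{9\ell}\lambda_1$. We use part \eqref{iden} for all frequencies
\[
\nu=p2^n\nu_0,\quad\text{where $0\leq n<\ell$ and $p\leq P_n$ is an odd prime.}
\]
They satisfy $2^{9\ell}\leq\nu\leq2^{11\ell+1}$.

Suppose that $(i,t,r)$ is a resonance for $(p,n)$, and $(i,t',r')$ is a resonance for $(p',n')$. Then
\[
\frac{rp'}{r'p}\cdot2^{(t-n)-(t'-n')}=1+O(2^{-6\ell}).
\]
The left side is a ratio of two positive integers, one of which is at most $2^{5\ell}$. Hence it equals $1$. Thus, if the $i$th chain has any resonances, the numbers $\tau_i=t-n$ and $u_i=r/p$ are the same for all of them. If $u_i$ is not an integer, then its denominator is $p$, and the chain resonates for this prime only. Call such primes, and also the prime $2$, \emph{exceptional}. There are at most $N+1$ of them.

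Let $A$ be the set of those $i$ for which $u_i$ is defined and is an integer. We have $1\in A$, $u_1=1$ and $\tau_1=9\ell$. For $i\in A$, put $\rho_i=k_i-\tau_i$. Since $-\ell<\tau_i\leq15\ell$, it follows from \eqref{gaps} that the $\rho_i$ lie in $[\ell,\ell^2]$ and differ pairwise by at least $\ell$.

If $p$ is not exceptional, every resonance has the form $(i,n+\tau_i,pu_i)$ with $i\in A$ and $n+\tau_i\geq0$. If a triple of this form is not a resonance, then its term is $O(1/H)$, so we may add it to the sum. After division by $\hat h(p)e(p2^{n+9\ell}\gamma_1)$, Lemma \ref{res}\eqref{iden} becomes
\[
\sum_{i\in A,\ n\geq-\tau_i}a_i\,b_{\rho_i-n}\,e(p2^n\theta_i)\,W(p2^n\eta_i)\ll p\Bigl(\frac NH+\frac{L\nu}R\Bigr)\ll\ell2^{-\ell},
\]
where
\[
a_i=\frac{\chi(u_iv_i)}{u_iv_i},\qquad\theta_i=u_i2^{\tau_i}\gamma_i-2^{9\ell}\gamma_1,\qquad\eta_i=u_i2^{\tau_i}\lambda_i-\nu_0.
\]
For an exceptional prime, the left side is at most $N$ in absolute value. Multiplying by $(\log p)/P_n$ and summing over all primes $p\leq P_n$, we get
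\[
\sum_{i\in A,\ n\geq-\tau_i}a_i\,\kappa_n(\theta_i,\eta_i)\,b_{\rho_i-n}\ll\ell^32^{-\ell}.
\]

Let $j_i$ and $\kappa^{(i)}$ be given by Lemma \ref{kappa} for $(\theta_i,\eta_i)$. Put $n_i=\min(\ell,\max(j_i,-\tau_i)-1)$, and let $z_i$ be the real part of $a_i\kappa^{(i)}$, rounded towards zero to a multiple of $\ell^{-5}$. Then $n_1=-1$ and $z_1=1$. For $n<n_i$, the $i$th term of the last sum is absent or $O(\ell^{-11})$. For $n>n_i$, it is $a_i\kappa^{(i)}b_{\rho_i-n}+O(\ell^{-11})$. The left side of \eqref{relation} is therefore at most $N\ell^{-5}+O(\ell^{-10})\leq\ell^{-4}$.
\end{proof}

\begin{lemma}\label{unlikely}
There is $c>0$ such that a random $\bb$ has an $\ell$-relation with probability $O(e^{-c\ell})$.
\end{lemma}
\begin{proof}
Let $\ell$ be large. There are at most $\ell^9$ possible triples. Call a triple \emph{heavy} if $|z_i|\geq\ell^{-2}$ and $n_i<\ell/2$. The first triple is always heavy. Note that, for a fixed family, different values of $n$ in \eqref{relation} involve disjoint sets of instructions.

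Consider first relations with at most $\sqrt\ell$ heavy triples. For $n<\ell/2$, the other triples contribute at most $1/\ell$ to the sum in \eqref{relation}. So the heavy part of the sum lies in $(-1,1)$ for all but at most $\ell/100$ values $n<\ell/2$. This part contains $b_{\rho_1-n}$ with the coefficient $1$, whence it lies in $(-1,1)$ with probability at most $1/2$, independently for each $n$. By Chernoff's bound, a given family of heavy triples has the stated property with probability at most $e^{-c'\ell}$, for some absolute $c'>0$. There are at most $\ell^{9\sqrt\ell+1}$ such families.

Consider now a family with more than $\sqrt\ell$ heavy triples. All of them occur in \eqref{relation} when $n\geq\ell/2$. By the Littlewood--Offord inequality of Erd\H{o}s \cite{erdos}, a sum of $j$ random signs with real coefficients of absolute value at least $x$ lies in a given open interval of length $2x$ with probability at most $\binom j{\floor{j/2}}2^{-j}\leq j^{-1/2}$. Hence \eqref{relation} has probability at most $\ell^{-1/4}$ for each such $n$. It is required for at least $0.48\ell$ of them. Since there are at most $\ell^{0.09\ell+1}$ families, the total probability is at most $\ell^{0.09\ell+1-0.12\ell}$.
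\end{proof}

\section{Proof of the main claim}
It remains to combine the bounds.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item\label{mAll} For every paper-folding word $\f$ and every $m\geq3$,
\[
cm^2\leq\len(m)\leq\exp(C\log^2m\,\log\log m).
\]
\item\label{mPer} Let $\bb$ be ultimately periodic. Then $\len(m)=\Theta(m^2)$ if $\bb$ is ultimately antiperiodic, and $\len(m)=\Theta(m^4)$ otherwise, with implied constants depending on $\bb$. In particular, $\len(m)=\Theta(m^4)$ for the regular paper-folding word.
\item\label{mAe} For almost every $\bb$ and all sufficiently large $m$,
\[
\exp(c\log^2m)\leq\len(m)\leq\exp(C\log^2m).
\]
\end{enumerate}
The same bounds hold for the length of the shortest prefix of $\f$ that contains an abelian $m$-power.
\end{theorem}
\begin{proof}
We prove the lower bounds for $\len(m)$ and the upper bounds for the prefix. Let $q$ be the least odd integer with $2^q\geq12m$.

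\eqref{mAll} The lower bound is Lemma \ref{parity}\eqref{par2}. The upper bound follows from Lemmas \ref{quartet} and \ref{always}.

\eqref{mPer} Let $b_{k+p}=b_k$ for $k\geq r$, and let $Q$ be the least multiple of $p$ exceeding $q$. The sets $T_a=\{r+aQ\}$, $a=0,1,2,3$, form a $q$-quartet of height at most $4q+3p+r$. Lemma \ref{quartet} gives the bound $O(m^4)$.

If $b_{k+p}=-b_k$ for $k\geq r$, let $Q$ be the least odd multiple of $p$ exceeding $q$. Then $B_{r+Q}=-B_r$. Lemma \ref{add} with $T=\{r,r+Q\}$ and $x_r(j)=x_{r+Q}(j)=2j$ gives the bound $O(m^2)$, which matches \eqref{mAll}.

Finally, suppose that $\liminf\len(m)/m^4=0$. By Lemma \ref{parity}\eqref{par4}, the periodic part of $\bb$ contains two opposite factors longer than its period. The two suffixes of $\bb$ that start with these factors are then opposite, so $\bb$ is ultimately antiperiodic.

\eqref{mAe} By Lemma \ref{random} and the Borel--Cantelli lemma, almost every $\bb$ has a $(2^i+1)$-quartet of height $O(4^i)$ for all large $i$. Take the least $i$ with $2^i+1\geq q$. Then $2^i\ll\log m$, and Lemma \ref{quartet} gives the upper bound.

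By Lemma \ref{unlikely}, almost every $\bb$ has an $\ell$-relation for finitely many $\ell$ only. For large $m$ and $\ell=\floor{(\log_2m)/120}$, Lemma \ref{dependent} then gives
\[
\len(m)\geq\len(2^{120\ell})>2^{\ell^2/2-1}.\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{mAll} and \eqref{mAe}, the maximum of $\len(m)$ over all paper-folding words is $\exp\bigl((\log m)^{2+o(1)}\bigr)$. We do not know whether the factor $\log\log m$ in \eqref{mAll} can be removed. It would be enough to show that every sequence of instructions has a $q$-quartet of height $O(q^2)$.
\end{remark}

\section{Examples}
For the regular word, $S(n)$ is the number of runs of equal digits in the binary expansion of $n$. Take $q=7$, so that $M=64$ and $u=21$. As Lemma \ref{four} predicts, all columns of the following table have the same sum, namely $13$.
\[
\begin{array}{c|ccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10\\ \hline
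S(6j)&0&2&2&4&2&2&4&6&2&4&2\\
S(2j+1)&1&1&3&1&3&3&3&1&3&3&5\\
S(2j+42)&6&4&4&2&4&4&4&2&4&2&2\\
S(2j+84)&6&6&4&6&4&4&2&4&4&4&4
\end{array}
\]
Placing the four progressions at the positions $0$, $8$, $16$ and $24$, we obtain
\begin{align*}
s&=2^8+42\cdot2^{16}+84\cdot2^{24}=1\,412\,038\,912,\\
d&=6+2\cdot2^8+2\cdot2^{16}+2\cdot2^{24}=33\,686\,022.
\end{align*}
Then $S(s+jd)=14$ for $j=0,1,\dots,10$, and $f_{s+1}\cdots f_{s+10d}$ is an abelian tenth power. With $q=9$, the same recipe gives the exponent $42$ and a period close to $2^{31}$. For comparison, the general construction of \cite{holub} reaches the exponent $16$ with a period close to $2^{121}$.

For the alternating instructions $b_k=(-1)^k$, two progressions suffice. If $Q\geq3$ is odd, then $S\bigl(2j(2^Q+1)\bigr)=0$ for $0\leq j<2^{Q-2}$. So this word begins with an abelian $(2^{Q-2}-1)$-power of period $2(2^Q+1)$. Differences of the same shape give long monochromatic progressions in the Rudin--Shapiro word, see \cite{sobolewski}.

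\end{document}
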